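\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\dst}{d_{\mathrm{st}}}
\newcommand{\dsing}{d_{\mathrm{sing}}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Double point distance vs stabilization distance of slice disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two slice disks for a knot are related by adding and removing tubes, and they are also related by a regular homotopy.
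The largest genus needed in the first case is their stabilization distance $\dst$, and half the largest number of simultaneous double points needed in the second is their double point distance $\dsing$.
Singh proved that $\dst \le \dsing + 1$.
We prove that there is no inequality in the other direction: there are slice disks which become isotopic after one stabilization and have arbitrarily large double point distance.
For disks built from the $(p,q)$--torus knot we show that $\dsing$ has order exactly $pq$, while $\dst < \min\{p,q\}$.
The lower bound persists when cusps and any number of negative double points are allowed.
It comes from counting singular instantons of small energy and small meridional holonomy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $K$ be a knot in $S^3$, and let $D$ and $D'$ be smoothly, properly embedded disks in $B^4$ bounded by $K$.
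All isotopies and homotopies of surfaces in this paper are smooth and keep the boundary fixed.

A \emph{stabilization} of an oriented surface is the addition of an orientable tube along an arc with its ends on the surface.
The \emph{stabilization distance} $\dst(D,D')$ is the least $g$ such that $D$ can be turned into $D'$ by stabilizations, destabilizations and isotopies through connected surfaces of genus at most $g$.
It is finite; see \cite{BS, Singh}.

The disks $D$ and $D'$ are also regularly homotopic.
A generic regular homotopy consists of isotopies, finger moves, which create a pair of double points of opposite signs, and Whitney moves, which remove such a pair.
The \emph{double point distance} $\dsing(D,D')$ is the least $s$ such that some generic regular homotopy from $D$ to $D'$ has at most $2s$ double points at every moment.

Neither distance limits the number of moves.
Each records only the most complicated surface along the way, so each satisfies the ultrametric inequality $d(D,D'') \le \max\{d(D,D'),\, d(D',D'')\}$.

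\subsection{Comparison of the two distances}

These distances were introduced by Juh\'asz and Zemke \cite{JZ}, and we use the notation of Singh \cite{Singh}.
(The distance $\mu_{\mathrm{Sing}}$ of \cite{JZ} equals $\dsing$ for disks.
Their $\mu_{\mathrm{st}}$ allows more general stabilizations, so $\mu_{\mathrm{st}} \le \dst$.)
Juh\'asz and Zemke showed that both distances can be arbitrarily large, using invariants $\tau(D,D')$ and $\nu(D,D')$ from link Floer homology which bound the two of them from below at once.
Singh \cite{Singh} converted regular homotopies into sequences of stabilizations and proved that
\[ \dst(D,D') \le \dsing(D,D') + 1. \]
This leaves open the reverse comparison: is $\dsing$ bounded by any function of $\dst$?
We show that it is not.
Write $T_{p,q}$ for the $(p,q)$--torus knot and $-T$ for the reversed mirror image of a knot $T$.

\begin{theorem}
\label{thm:main}
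For every odd integer $n \ge 3$, the knot $T_{2,n} \,\#\, {-T_{2,n}} \,\#\, T_{2,n} \,\#\, {-T_{2,n}}$ bounds slice disks $D$ and $D'$ with
\[ \dst(D,D') = 1 \qquad\text{and}\qquad \frac{n-2}{8} < \dsing(D,D') \le n-1. \]
\end{theorem}

The closest earlier result that we can point to concerns the total number of moves.
Joseph, Klug, Ruppik and Schwartz \cite{JKRS} found $2$--knots which are unknotted by one stabilization but need two finger moves.
A lower bound on the total number of finger moves gives no lower bound on $\dsing$ beyond $1$, since a homotopy may remove each pair of double points before it creates the next.
The invariants $\tau$ and $\nu$ cannot give Theorem~\ref{thm:main} either, because they are at most $\dst$.

\subsection{Double points of one sign}

Theorem~\ref{thm:main} is a special case of a result about all torus knots and all homotopies.
Besides isotopies, finger moves and Whitney moves, a generic homotopy of disks may contain \emph{cusp moves}, each of which adds or removes a small kink with one double point \cite[Chapter~1]{FQ}.

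\begin{theorem}
\label{thm:torus}
Let $2 \le p < q$ be coprime integers.
The knot $T_{p,q} \,\#\, {-T_{p,q}} \,\#\, T_{p,q} \,\#\, {-T_{p,q}}$ bounds slice disks $D$ and $D'$ with the following properties.
\begin{enumerate}
\item $D$ and $D'$ become isotopic after $p-1$ stabilizations of each.
\item $\dsing(D,D') \le (p-1)(q-1)$.
\item Every generic homotopy from $D$ to $D'$ passes through a disk with more than $(pq-4)/16$ positive double points.
The same holds for negative double points.
\end{enumerate}
\end{theorem}

Thus a supply of double points of one sign, however large, cannot make up for a shortage of the other sign.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(p,q) = (2,n)$ in Theorem~\ref{thm:torus}.
During a regular homotopy of an embedded disk, half of the double points are positive, so (2) and (3) give the bounds on $\dsing$.
In particular $D$ and $D'$ are not isotopic, and then (1) gives $\dst = 1$.
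\end{proof}

\begin{example}
For $q = p+1$ the disks of Theorem~\ref{thm:torus} have $\dst \le p-1$, whereas $\dsing$ lies between $(p^2+p-4)/16$ and $p^2-p$.
\end{example}

The same construction gives large families of disks.

\begin{theorem}
\label{thm:family}
For every $N$ there is a knot with $N$ slice disks, any two of which satisfy $\dst = 1$ and $\dsing \ge N$.
\end{theorem}

\subsection{Instantons of small energy}

We use the singular instantons of Kronheimer and Mrowka \cite{KM1,KM2}, with a meridional holonomy whose eigenvalues are $e^{\pm \pi i t}$, where $t$ is about $2/pq$.
A certain circle $\Gamma$ of flat connections on $S^3 - K$ contains one connection which extends over $B^4 - D$, and none which extends over $B^4 - D'$.
A single finger move may destroy the flat extension.
However, after the double points are blown up it survives as an instanton, whose energy is $t^2$ times the number of positive double points.
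The count of these instantons can change only when there is enough energy for a bubble or a broken trajectory, and this takes energy about $t/8$.
The ratio of $t/8$ to $t^2$ is our lower bound.

Several ideas here are borrowed.
The treatment of immersed surfaces by blowing up, and the local analysis of cusp and finger moves, are Kronheimer's \cite{Kronheimer}.
Our Section~\ref{sec:moves} is a version of his argument for surfaces with boundary and instantons of small energy.
Obtaining compactness from gaps between Chern--Simons values goes back to Fintushel--Stern \cite{FS} and Furuta \cite{Furuta}.
Daemi and Scaduto \cite{DS} used the Chern--Simons functional, with traceless holonomy, to show that the $4$--dimensional clasp number of a knot can exceed its slice genus by any amount; our theorems concern the corresponding question for a pair of disks.
Floer theory for other holonomies was developed by Echeverria \cite{Echeverria} and Imori \cite{Imori}.
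The Chern--Simons filtration has recently been applied to unknotting numbers by Imori, Park and Taniguchi \cite{IPT}, and to exotic disks by Dai, Mallick and Taniguchi \cite{DMT}.
We need the standard analysis of moduli spaces, but no Floer homology.

\subsection{Organization and notation}

In Section~\ref{sec:disks} we construct the disks and prove the upper bounds.
Section~\ref{sec:flat} describes the flat connections on their boundary.
In Section~\ref{sec:count} we define a count of instantons for disks with few positive double points, and in Section~\ref{sec:moves} we show that homotopies preserve it.
Theorems~\ref{thm:torus} and \ref{thm:family} are proved in Section~\ref{sec:proofs}.

From now on $2 \le p < q$ are coprime, $T = T_{p,q}$, and $G = \pi_1(S^3 - T)$.
We identify $SU(2)$ with the unit quaternions.
The \emph{angle} of $g \in SU(2)$ is the number $\varphi \in [0,\pi]$ with $\operatorname{Re} g = \cos\varphi$, and the \emph{axis} of $g \ne \pm 1$ is the direction of $\operatorname{Im} g$.

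\section{Slice disks from crossingless matchings}
\label{sec:disks}

Let $\Delta \subset B^4$ be the standard disk, and mark points $z_1, \dots, z_{2m}$ in this order on $\partial\Delta$, where $m \ge 2$.
A \emph{matching} $\m$ is a collection of $m$ disjoint properly embedded arcs in $\Delta$ with these endpoints, considered up to isotopy.
Each arc joins an odd point to an even point, and we orient it in this direction.
When $m=2$ there are exactly two matchings.

Put $Q = [-1,1] \times B^2$ and $\tau_0 = [-1,1] \times \{0\}$.
Let $\tau \subset Q$ be the arc obtained by tying $T$ in $\tau_0$.
An arc $\gamma$ of $\m$ has a neighborhood $\gamma \times Q$ in $B^4$, where $\gamma \times [-1,1]$ is an oriented neighborhood of $\gamma$ in $\Delta$ and $B^2$ is the normal disk of $\Delta$.
We use the same coordinates near $\partial B^4$ for all matchings.
Define $D_\m$ by replacing $\gamma \times \tau_0 \subset \Delta$ with $\gamma \times \tau$ for every arc $\gamma$ of $\m$.

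The boundary of $D_\m$ is the unknot with a summand tied in at each $z_i$, and these summands are alternately $T$ and $-T$.
So all the disks $D_\m$ are bounded by the same knot
\[ K = \#^m\, (T \,\#\, {-T}). \]
Disks for the four-fold sum which differ by an exchange of summands were also used in \cite{JZ}.

By van Kampen's theorem, $\pi_1(S^3 - K)$ is the free product of copies $G_1, \dots, G_{2m}$ of $G$ amalgamated along a meridian $\mu$.
Likewise $\pi_1(B^4 - D_\m)$ is the amalgam along $\mu$ of copies $G_\gamma$ of $G$, one for each arc.
If $z_i$ is an endpoint of $\gamma$, then inclusion maps $G_i$ isomorphically onto $G_\gamma$.

Call two matchings \emph{adjacent} if they agree outside a square in $\Delta$, and inside it one consists of two vertical segments and the other of a cap and a cup.
Any two matchings are joined by a chain of adjacent ones: at most one such change makes $z_1$ joined to $z_2$, and we continue by induction.

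\begin{proposition}
\label{prop:stabilize}
If $\m$ and $\m'$ are adjacent, then $D_\m$ and $D_{\m'}$ become isotopic after $p-1$ stabilizations of each.
Hence $\dst(D_\m, D_{\m'}) \le p-1$ for all matchings $\m$ and $\m'$.
\end{proposition}

\begin{proof}
This is the tubing argument of \cite{Sarkar, JMZ}.
View the two surfaces over the square as movies of tangles, with the vertical coordinate as time.
Over the vertical segments we see the constant movie of the arc $\tau \,\#\, {-\tau}$.
Over the cup we see a concordance $C$ from the trivial arc to $\tau \,\#\, {-\tau}$, and over the cap we see $C$ run backward.

Since $T$ is a $p$--bridge knot, we may assume that the coordinate $\xi \in [-1,1]$ has $p-1$ interior maxima and $p-1$ interior minima on $\tau$, with all the maxima above the minima.
Take the cup to be a semicircle with angular coordinate $\sigma \in [0,\pi]$.
Up to reversing $\xi$, time on its neighborhood is $-(2+\xi)\sin\sigma$.
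The critical points on $C$ lie at $\sigma = \pi/2$, with a birth for each maximum of $\xi$ and a saddle for each minimum.
Thus the movie over the cap and cup consists of $p-1$ saddles, $p-1$ deaths, the corresponding births, and the inverse saddles.

Add $p-1$ tubes, each joining a death to the corresponding birth.
What remains is the movie of $p-1$ saddles followed by their inverses.
This is the constant movie with one tube attached along the core of each saddle band.
\end{proof}

\begin{proposition}
\label{prop:upper}
For all matchings $\m$ and $\m'$ we have $\dsing(D_\m, D_{\m'}) \le (p-1)(q-1)$.
\end{proposition}

\begin{proof}
We may assume that $\m$ and $\m'$ are adjacent, so that each has two arcs not shared with the other.
Choose a generic homotopy $\tau^w$, $w \in [0,1]$, of arcs in $Q$ from $\tau$ to $\tau_0$ with $(p-1)(q-1)/2$ crossing changes.
Over each unshared arc $\gamma$, replace $\gamma \times \tau$ by the movie which runs from $\tau$ to $\tau^w$ near the beginning of $\gamma$, stays at $\tau^w$, and runs back near the end of $\gamma$.
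As $w$ increases this is a regular homotopy, with one finger move for each crossing change and each of the two arcs.
At $w=1$ the surface agrees with $\Delta$ over the middle of these arcs, so it is the same surface for $\m$ and for $\m'$.
\end{proof}

\section{Flat connections with small meridional holonomy}
\label{sec:flat}

Fix an integer $k$ such that
\begin{equation}
\label{eq:k}
\frac{pq}{2} < k < pq \qquad\text{and}\qquad (m+1)(pq-k)^2 \le 4pqk,
\end{equation}
and set
\[ t = \frac1k, \qquad \alpha = \frac{t}{2}, \qquad a = \frac{pq}{4}\Bigl(\frac1k - \frac1{pq}\Bigr)^2 = \frac{(pq-k)^2}{4pq}\, t^2. \]
Then $k \ge 4$ and $k$ does not divide $pq$.
Since $pq-k$ is less than both $k$ and $pq/2$, we have $a < t/8$.
The second condition in \eqref{eq:k} says that $(m+1)a \le t$.

\subsection{Representations}

For a link $L \subset S^3$, let $R(L)$ be the space of homomorphisms $\pi_1(S^3-L) \to SU(2)$ which send each meridian to an element of angle $\pi t = 2\pi\alpha$.
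For $\rho \in R(L)$, let $Z^1(\rho)$ be the space of cocycles with values in the adjoint representation which restrict to coboundaries on the meridians.
Let $h^1(\rho)$ be the dimension of $Z^1(\rho)$ modulo coboundaries, and let $h^0(\rho)$ be the dimension of the stabilizer of $\rho$.
We call $L$ \emph{nondegenerate} if $R(L)$ is a union of manifolds with tangent spaces $Z^1(\rho)$.

The first lemma is a small part of Klassen's description of the representations of torus knot groups \cite{Klassen}.

\begin{lemma}
\label{lem:torus}
For each $\varphi \in (\pi/pq,\, 2\pi/pq)$ there is exactly one conjugacy class of irreducible representations $G \to SU(2)$ in which the meridian has angle $\varphi$.
These form a path which ends at an abelian representation at $\varphi = \pi/pq$, and along this path the longitude is $-\mu^{-pq}$.
Moreover $h^1(\rho) = 0$ for every $\rho \in R(T)$.
\end{lemma}

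\begin{proof}
Write $G = \langle x, y \mid x^p = y^q \rangle$ and $z = x^p$.
Choose $0<u<p$ and $0<v<q$ with $uq - vp = 1$.
Then $\mu = x^u y^{-v}$ is a meridian and $z\mu^{-pq}$ is the longitude.
Note that $x = (x^u)^q z^{-v}$ and $y = (y^v)^{-p} z^u$.

Let $\rho$ be irreducible.
Then $\rho(z) = \epsilon = \pm 1$, and $X = \rho(x^u)$ and $Y = \rho(y^v)$ do not commute.
Their angles are $\pi u'/p$ and $\pi v'/q$ for integers $0<u'<p$ and $0<v'<q$ with $(-1)^{u'} = \epsilon^u$ and $(-1)^{v'} = \epsilon^v$.
If $\psi \in (0,\pi)$ is the angle between their axes, then the angle $\varphi$ of $\rho(\mu) = XY^{-1}$ satisfies
\begin{equation}
\label{eq:cos}
\cos\varphi = \cos\frac{\pi u'}{p}\cos\frac{\pi v'}{q} + \sin\frac{\pi u'}{p}\sin\frac{\pi v'}{q}\cos\psi.
\end{equation}
Hence $\varphi > \pi\,|u'q - v'p|/pq$.
If $\varphi < 2\pi/pq$, it follows that $(u',v')$ is $(u,v)$ or $(p-u,\, q-v)$.
In the second case $\epsilon = -1$ would make both $p$ and $q$ even, and $\epsilon = 1$ would make $uq-vp$ even.
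So $(u',v') = (u,v)$, and $\epsilon = -1$ because $u$ and $v$ are not both even.

Conversely, any $X$ and $Y$ with angles $\pi u/p$ and $\pi v/q$ arise from the representation $x \mapsto (-1)^v X^q$, $y \mapsto (-1)^u Y^{-p}$.
As $\psi$ runs from $0$ to $\pi$, the angle $\varphi$ increases strictly from $\pi/pq$ to at least $\pi/p + \pi/q$.
This proves the first two assertions.

Now let $\rho \in R(T)$ and $\zeta \in Z^1(\rho)$.
Since $z$ is central,
\[ (z-1)\zeta(g) = (g-1)\zeta(z) \quad\text{for all } g \in G. \]
Suppose that $\rho$ is irreducible.
Then $\zeta(z)$ is an invariant vector, and so it is zero.
Thus $\zeta$ is a coboundary on each of $\langle x \rangle$ and $\langle y \rangle$, and it is tangent to a deformation which only moves the axes of $X$ and $Y$.
This deformation preserves $\varphi$ to first order, so by \eqref{eq:cos} it preserves $\psi$ to first order.
Therefore $\zeta$ is a coboundary.

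If $\rho$ is abelian, the adjoint representation is $\R \oplus \C$, with $\mu$ acting on $\C$ by $e^{2\pi i/k}$.
The real component of $\zeta$ is a homomorphism vanishing on $\mu$, and hence is zero.
On $\C$ the element $z$ acts by $e^{2\pi i pq/k} \neq 1$, so the displayed identity shows that the complex component is a coboundary.
\end{proof}

So $R(T)$ consists of two conjugation orbits, one abelian and one irreducible.
Evaluation at $\mu$ maps each of them submersively onto the sphere of elements of angle $\pi t$.
The space $R(K)$ is the fiber product of $2m$ copies of $R(T)$ over this sphere, and the same is true of the spaces of cocycles.
Hence $K$ is nondegenerate.

Fix a matching $\m$ and one of its arcs, with endpoints $z_i$ and $z_j$.
Let $\Gamma$ be the set of conjugacy classes of those $\rho \in R(K)$ which are irreducible on $G_i$ and $G_j$ and abelian on all the other factors.
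It is a connected component of the space of conjugacy classes.
It is a circle, parametrized by conjugating the representation of $G_j$ by the centralizer of $\rho(\mu)$, and $h^0 = 0$ and $h^1 = 1$ along it.

\subsection{Chern--Simons values}

Let $\Sigma$ be an oriented surface in an oriented $4$--manifold $X$.
By a \emph{connection on $(X,\Sigma)$} we mean an $SU(2)$--connection on $X - \Sigma$ with holonomy parameter $\alpha$ in the sense of \cite{KM1}: its holonomy around small meridians tends to an element of angle $2\pi\alpha$.
Its \emph{energy} is
\[ \kappa(A) = \frac{1}{8\pi^2} \int_{X - \Sigma} \tr (F_A \wedge F_A). \]
On a closed pair a connection has an instanton number $c \in \Z$ and a monopole number $l \in \Z$.
By \cite{KM1}, its energy and the formal dimension of the corresponding moduli space are
\begin{equation}
\label{eq:closed}
\kappa = c + t\,l - \alpha^2\, \Sigma\cdot\Sigma, \qquad
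\ind = 8c + 4l - 3\bigl(1 - b_1(X) + b^+(X)\bigr) + \chi(\Sigma).
\end{equation}
A flat connection has $l = \alpha\, \Sigma\cdot\Sigma$.

For $\rho \in R(K)$, let $\CS(\rho)$ be the energy of a connection on $[0,1] \times (S^3,K)$ which restricts to the abelian flat connection at one end and to $\rho$ at the other.
Applying \eqref{eq:closed} to $S^1 \times (S^3,K)$, and using $\Z \subset t\Z$, we see that $\CS(\rho)$ is well defined in $\R/t\Z$.
We compute it by the method of Kirk and Klassen \cite{KK}.

\begin{lemma}
\label{lem:gap}
Suppose that a connection on $\R \times (S^3,K)$ has flat limits, one of which lies in $\Gamma$.
If its energy is positive, then its energy is at least $a$.
\end{lemma}

\begin{proof}
Let $\rho \in R(K)$.
Let $d$ be the number of summands $T$ on which $\rho$ is irreducible, minus the number of summands $-T$ on which it is irreducible.
We claim that $\CS(\rho) = \pm\, d\,a$.

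Consider the following path of representations, in which $\mu$ is sent to $e^{2\pi i \alpha(w)}$ for $w \in [0,1]$.
First decrease $\alpha(w)$ from $\alpha$ to $\alpha_0 = 1/(2pq)$ through abelian representations.
Then increase it back to $\alpha$, following the path of Lemma~\ref{lem:torus} on those summands where $\rho$ is irreducible, so as to end at $\rho$.
The longitude of $K$ is the product of the longitudes of the summands.
It is sent to $e^{2\pi i \beta(w)}$, where $\beta$ is constant on the first part of the path and $\beta' = -d\,pq\,\alpha'$ on the second.

Realize this path by flat connections on the exterior of $K$ which equal $2\pi i\,(\alpha(w)\,d\theta_1 + \beta(w)\,d\theta_2)$ near its boundary, where $\theta_1, \theta_2 \in \R/\Z$ are the meridional and longitudinal coordinates.
Extend them over the tubular neighborhood of $K$ as
\[ 2\pi i\, \bigl( \bigl(\alpha + f(r)(\alpha(w) - \alpha)\bigr)\, d\theta_1 + \beta(w)\, d\theta_2 \bigr), \]
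where the radial function $f$ is $0$ near $K$ and $1$ near the exterior.
This is a connection on $[0,1] \times (S^3,K)$ with holonomy parameter $\alpha$, and it is flat at both ends.
Over the exterior its curvature is a multiple of $dw$, so $F \wedge F = 0$ there.
Integrating over the tubular neighborhood gives
\[ \kappa = \pm\, 2 \int_0^1 (\alpha(w) - \alpha)\, \beta'(w)\, dw = \pm\, d\, pq\, (\alpha - \alpha_0)^2 = \pm\, d\, a, \]
as claimed.

We always have $|d| \le m$, and $d = 0$ on $\Gamma$ because $i$ and $j$ have opposite parity.
So the energy in the statement lies in $\{0, \pm a, \dots, \pm ma\} + t\Z$.
Since $(m+1)a \le t$, the least positive element of this set is $a$.
\end{proof}

\section{Instantons of small energy on immersed disks}
\label{sec:count}

\subsection{Background on moduli spaces}

We use orbifold metrics with cone angle $2\pi/\nu$ along the surface, where $\nu$ is a fixed large multiple of $2k$.
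Our connections are then orbifold connections.
We attach a cylindrical end to each boundary component $(S^3,L)$; the link $L$ will always be nondegenerate.
A \emph{solution} is a connection with square integrable curvature satisfying $F_A^+ = P(A)$, considered up to gauge equivalence.
Here $P$ is a small gauge equivariant perturbation, which is supported on a compact part of the manifold and depends only on the restriction of $A$ to that part.
An unperturbed solution is an \emph{instanton}; it has $\kappa \ge 0$, with equality only if it is flat.

We rely on the following standard results.
For singular connections see \cite{KM1,KM2,KM3}, and \cite[Section~2]{Imori} for rational holonomy parameters.
For cylindrical ends and gluing, including families of flat limits, see \cite{Donaldson, MMR}.

\begin{enumerate}
\item[(A)] \emph{Limits and index.}
A solution $A$ converges exponentially to a flat connection on each end.
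Let $\ind(A) = -\dim H^0_A + \dim H^1_A - \dim H^2_A$ be the formal dimension of the space of solutions with the same limits.
If two connections are joined along an end with common limit $\rho$, then their energies add, and the result has index
\[ \ind(A_1) + \ind(A_2) + h^0(\rho) + h^1(\rho). \]

\item[(B)] \emph{Transversality.}
For a generic holonomy perturbation the irreducible solutions are regular, so they form manifolds of the formal dimension.
This applies with a fixed reducible limit.
It also applies with an irreducible limit $\rho$ that is allowed to vary, which raises the dimension by $h^1(\rho)$.
In that case the limit map can be made transverse to any given smooth map.

\item[(C)] \emph{Compactness.}
Take a sequence of solutions of bounded energy, possibly with a neck whose length tends to infinity.
A subsequence converges to solutions on the pieces, together with bubbles and chains of non-flat instantons on the cylinders, with matching limits.
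If there are no bubbles and no such instantons, the convergence is strong and preserves the total energy and index.

\item[(D)] \emph{Gluing.}
Suppose that all limits in (C) with a given energy and total index $0$ are strong, and that the matching pairs $(A_1,A_2)$ with this energy and index are regular, with transverse limit maps and with $A_1$ irreducible.
Suppose also that $A_2$ has the same stabilizer as the common limit, so that there is no gluing parameter.
Then for a long neck the solutions are regular and correspond bijectively to these pairs.
\end{enumerate}

A bubble is a non-flat instanton on $S^4$ or on $(S^4,S^2)$.
By \eqref{eq:closed} it has energy at least $t$.

On an end modelled on $(S^3,K)$ we will always require the limit to lie in $\Gamma$, and allow it to vary there.
\emph{We include this extra dimension in $\ind(A)$.}
A solution with such an end is irreducible.

\subsection{The invariant}

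Let $D$ be a generically immersed disk in $B^4$ bounded by $K$, and let $s(D)$ be the number of its positive double points.
Blow up all the double points.
This gives a connected sum $X_D$ of $B^4$ with copies of $\CPbar$, and an embedded disk $\Sigma_D \subset X_D$, the proper transform of $D$.
The disk $\Sigma_D$ meets each exceptional sphere twice, with equal signs for a positive double point and opposite signs for a negative one.
Thus $\Sigma_D \cdot \Sigma_D = -4s(D)$, and the last term of the energy formula \eqref{eq:closed} is $s(D)\,t^2$.

Call $D$ \emph{admissible} if $s(D)\,t^2 < a$, that is, if
\[ s(D) < \frac{(pq-k)^2}{4pq}. \]
Fix $0 < \varepsilon < t/8$ such that $st^2 + \varepsilon < a$ for every integer $s$ with $st^2 < a$.
We only use perturbations so small that the Yang--Mills energy $\frac{1}{8\pi^2}\int |F_A|^2$ of a solution exceeds $\kappa(A)$ by less than $\varepsilon$.
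When a manifold is cut in two, we allow $\varepsilon/2$ on each piece.

For admissible $D$, let $M(D)$ be the space of solutions on $(X_D, \Sigma_D)$ with limit in $\Gamma$, energy $s(D)\,t^2$ and index $0$.

\begin{proposition}
\label{prop:defined}
Let $D$ be admissible.
For any metric and perturbation for which $M(D)$ is regular, $M(D)$ is finite.
Its cardinality modulo $2$, denoted by $I(D)$, depends only on the isotopy class of $D$.
\end{proposition}

\begin{proof}
The solutions in $M(D)$ have Yang--Mills energy less than $a$.
Since $a < t$, a sequence of them cannot bubble.
If a chain of instantons broke off on the end, the outermost one would have a limit in $\Gamma$, and so it would have energy at least $a$ by Lemma~\ref{lem:gap}.
Thus $M(D)$ is compact by (C).
The same argument applies over a path of metrics and perturbations.
There are no reducible solutions, so a generic path gives a compact $1$--dimensional cobordism between the spaces at its two ends.
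Finally, isotopic disks have blow-ups which are diffeomorphic relative to the boundary.
\end{proof}

Recall that $\Gamma$ was defined using an arc of $\m$ from $z_i$ to $z_j$.

\begin{proposition}
\label{prop:values}
We have $I(D_\m) = 1$.
If $\m'$ does not join $z_i$ to $z_j$, then $I(D_{\m'}) = 0$.
\end{proposition}

\begin{proof}
Use the zero perturbation.
For an embedded disk the energy is $0$, so the solutions are the flat connections whose boundary values lie in $\Gamma$.

In $\m'$ the point $z_i$ is joined to some $z_h$ with $h \ne j$.
A representation which extends over $B^4 - D_{\m'}$ has the same image on $G_i$ as on $G_h$, so it does not lie in $\Gamma$.
Hence $M(D_{\m'})$ is empty.

Let $\gamma$ be the arc of $\m$ from $z_i$ to $z_j$.
A representation of $\pi_1(B^4 - D_\m)$ has its boundary value in $\Gamma$ exactly when it is irreducible on $G_\gamma$ and abelian on the other factors.
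By Lemma~\ref{lem:torus} there is one such conjugacy class.
We must check that this flat connection $A$ is regular and has index $0$.

Consider a cocycle on $\pi_1(B^4 - D_\m)$ which is a coboundary on $\mu$.
By Lemma~\ref{lem:torus}, after subtracting a coboundary we may assume that it vanishes on $G_\gamma$.
On each other factor it is then a coboundary which vanishes on $\mu$, and hence is zero, since the representation of that factor is generated by the image of $\mu$.
So the first cohomology of the orbifold with coefficients in the adjoint of $A$ vanishes.
Now an element of $H^1_A$ is represented by a $1$--form $b$ with $d_A^+ b = 0$ which tends to a closed form on the end.
Stokes' theorem gives $d_A b = 0$.
Therefore $H^1_A = 0$, and $\ind(A) = -\dim H^2_A \le 0$.

The same reasoning applies to the connection $\bar A$ obtained by reversing the orientation of $B^4$.
Joining $A$ to $\bar A$ gives a flat connection on $S^4$ which is singular along a $2$--sphere.
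It has $c = l = 0$, so it has index $-1$ by \eqref{eq:closed}.
By (A) and our convention about $\Gamma$,
\[ -1 = (\ind(A) - 1) + (\ind(\bar A) - 1) + 1. \]
Both indices are at most $0$, so both are $0$, and $H^2_A = 0$.
\end{proof}

\section{Cusp moves and finger moves}
\label{sec:moves}

The aim of this section is the following theorem.

\begin{theorem}
\label{thm:invariance}
If two admissible disks $D$ and $D'$ differ by a cusp move or a finger move, then $I(D) = I(D')$.
\end{theorem}

We follow the strategy of \cite{Kronheimer}.
The move takes place in a ball.
For a cusp move the ball contains a standard disk before the move and a disk with one kink after it.
For a finger move it contains two disjoint standard disks before the move, and two disks meeting in a positive and a negative point after it.
Let $Z$ denote any one of these local models, blown up and given a cylindrical end.
Let $s_Z \in \{0,1\}$ be its number of positive double points.
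Let $W$ be the rest of the blown-up pair, also with cylindrical ends, and let $s_W$ be its number of positive double points.
The piece $W$ is the same for $D$ and $D'$.

The neck between $W$ and $Z$ is modelled on $(S^3,U)$, where $U$ is the unknot or the $2$--component unlink.
Here $R(U)$ is $S^2$ or $S^2 \times S^2$, and $U$ is nondegenerate.
For the unknot there is one conjugacy class, with $(h^0,h^1) = (1,0)$.
For the unlink the conjugacy classes form an interval $[0,\pi]$, parametrized by the angle between the axes of the two meridians.
Its interior points are irreducible with $(h^0,h^1) = (0,1)$, and its endpoints are reducible with $(h^0,h^1) = (1,2)$.
As $R(U)$ is connected, a non-flat instanton on $\R \times (S^3,U)$ has energy in $t\Z$, hence at least $t$.

\subsection{Stretching the neck}

\begin{lemma}
\label{lem:local}
Let $B$ be a connection on $Z$ with flat limit $\rho$ and $|\kappa(B)| < t/2$.
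Then
\[ \kappa(B) = s_Z\,t^2 \qquad\text{and}\qquad \ind(B) = E - h^0(\rho) \]
for some $E \in 4\Z$.
If $B$ is reducible, then its underlying line bundle is trivial and $E = 0$.
\end{lemma}

\begin{proof}
The representation $\rho$ extends to a flat connection $B_0$ on the ball containing standard disks.
The double of $B_0$ has $c = l = 0$, so by \eqref{eq:closed} it has index $-1$ if there is one disk and $1$ if there are two.
By (A) this index is $2\ind(B_0) + h^0(\rho) + h^1(\rho)$.
In each of the three cases listed above we get $\ind(B_0) = -h^0(\rho)$.

Now cap off $B$ with $B_0$.
The resulting closed pair has $b_1 = b^+ = 0$, and its surface $\Sigma$ consists of one or two spheres with $\Sigma\cdot\Sigma = -4s_Z$.
So \eqref{eq:closed} and (A) give
\[ \kappa(B) = c + t\,l + s_Z\,t^2, \qquad \ind(B) = \ind(B_0) + 8c + 4l. \]
Since $c + tl \in t\Z$ and $t^2 \le t/4$, the bound on $\kappa(B)$ forces $c + tl = 0$.
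Put $E = 8c + 4l$.

Suppose that $B$ is reducible, so that the bundle on the closed pair splits as $\Lambda \oplus \Lambda^{-1}$.
Then $\kappa(B) = -x \cdot x$, where
\[ x = c_1(\Lambda) + \alpha \sum_h \pm [\Sigma_h] \]
and the $\Sigma_h$ are the components of $\Sigma$.
In terms of exceptional classes, the sum $\sum_h \pm [\Sigma_h]$ is $0$ when $s_Z = 0$.
It is $\pm 2e_1$ for a positive kink.
For a finger move the two spheres represent $e_1 + e_2$ and $e_1 - e_2$ up to sign, so the sum is $\pm 2e_1$ or $\pm 2e_2$.
Thus $x = c_1(\Lambda) \pm s_Z\,t\,e$ for an exceptional class $e$.
The intersection form is standard and negative definite, and $t < 1/2$, so $-x\cdot x = s_Z\,t^2$ only if $c_1(\Lambda) = 0$.
Then $c = l = 0$.
\end{proof}

\begin{lemma}
\label{lem:split}
Suppose that the disk corresponding to $W \cup Z$ is admissible.
As the neck is stretched, any sequence in its moduli space has a subsequence converging strongly to solutions $A$ on $W$ and $B$ on $Z$, with a common limit $\rho$, such that
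\begin{equation}
\label{eq:split}
\kappa(A) = s_W\,t^2, \qquad \kappa(B) = s_Z\,t^2, \qquad \ind(A) + \ind(B) + h^0(\rho) + h^1(\rho) = 0.
\end{equation}
\end{lemma}

\begin{proof}
The Yang--Mills energy is less than $a$.
This excludes bubbles and non-flat instantons on the neck, which need energy $t$.
It excludes breaking on the end $(S^3,K)$ by Lemma~\ref{lem:gap}.
So the convergence is strong by (C).
We have $|\kappa(B)| < a < t/2$, so Lemma~\ref{lem:local} determines $\kappa(B)$, and hence $\kappa(A)$.
The index formula is (A).
\end{proof}

\subsection{Cusp moves}

\begin{proposition}
\label{prop:cusp}
If admissible disks $D$ and $D'$ differ by a cusp move, then $I(D) = I(D')$.
\end{proposition}

\begin{proof}
Let $Z$ be either of the two local models.
Since $b_1(Z) = b^+(Z) = 0$, there is exactly one reducible instanton $B_Z$ on $Z$ whose line bundle is trivial.
By Lemma~\ref{lem:local} it is the only reducible instanton of energy $s_Z\,t^2$, and it has index $-1$.
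The diagonal part of its deformation complex has cohomology $\R$ in degree $0$ and nothing else.
So the off-diagonal part is a complex linear operator of index $0$.
As in \cite[Chapter~4]{FU}, a small equivariant perturbation of finite rank, vanishing on reducible connections, makes this operator invertible.
By unique continuation, the perturbation may be taken to involve only a compact part of $Z$.
Then $B_Z$ is regular and isolated.
Perturb further, away from the reducible connections, so that (B) holds on $Z$, and choose a generic perturbation on $W$.

Consider a pair $(A,B)$ satisfying \eqref{eq:split}.
Here $\ind(A) + \ind(B) = -1$, and $\ind(A) \ge 0$ because $A$ is irreducible.
So $\ind(B) < 0$, and $B$ must be reducible.
Therefore $B = B_Z$ and $\ind(A) = 0$.
The stabilizer of $B_Z$ is the whole stabilizer $U(1)$ of its limit, so (D) applies.
For a long neck, the moduli space is in bijection with the set of solutions on $W$ of energy $s_W\,t^2$ and index $0$.
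This set is the same for $D$ and $D'$.
\end{proof}

\subsection{Finger moves}

Write $Z_0$ and $Z_1$ for the local models before and after a finger move.
Fix a metric and a generic perturbation on each of them, to be used for all finger moves.
For $h = 0,1$, let $N_h$ be the space of solutions on $Z_h$ with energy $h\,t^2$, index $0$ and irreducible limit.
As the limit is allowed to vary, $N_h$ is a $1$--manifold by (B).
These solutions have Yang--Mills energy less than $t$, so by (C) the limit map $N_h \to (0,\pi)$ is proper.
Let $\delta_h \in \Z/2$ be its degree.

\begin{lemma}
\label{lem:finger}
Suppose that $D'$ is obtained from $D$ by a finger move, and that both are admissible.
Then there is $n \in \Z/2$ with $I(D) = \delta_0\, n$ and $I(D') = \delta_1\, n$.
\end{lemma}

\begin{proof}
Choose a generic perturbation on $W$.
Let $N_W$ be the space of solutions on $W$ with energy $s_W\,t^2$, index $-1$, and irreducible limit on the unlink end.
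By (B) it is a $0$--manifold, and we may assume that the limits of its points are regular values of the limit maps of both $N_0$ and $N_1$.

We check that $N_W$ is finite.
As in Lemma~\ref{lem:split}, a sequence in $N_W$ has a strongly convergent subsequence, with limit $A$, say.
Capping off a point of $N_W$ with the flat connection $B_0$ gives a connection of index $-1 + 0 + 1 = 0$, so the same is true of $A$.
If $A$ had a reducible limit on the unlink end, then (A) would give $\ind(A) - 1 + 3 = 0$.
This is impossible by (B), since $A$ is irreducible.
Hence $A \in N_W$, and $N_W$ is compact.
Let $n$ be its cardinality modulo $2$.

Now consider a pair $(A,B)$ satisfying \eqref{eq:split} for $Z = Z_h$.
Suppose that $\rho$ is reducible.
Then $\ind(A) + \ind(B) = -3$.
But $\ind(A) \ge 0$, and $\ind(B) \ge -1$, by (B) if $B$ is irreducible and by Lemma~\ref{lem:local} if it is reducible.
This contradiction shows that $\rho$ is irreducible.
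So $\ind(A) + \ind(B) = -1$, and each index is at least $-1$ by (B).
By Lemma~\ref{lem:local}, $\ind(B)$ is a multiple of $4$.
Therefore $\ind(B) = 0$ and $\ind(A) = -1$.

Thus the pairs are exactly the points of the fiber product of $N_W$ and $N_h$ over $(0,\pi)$.
This fiber product is transverse and has $\delta_h\, n$ points modulo $2$.
The lemma follows from (D).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
By Proposition~\ref{prop:cusp} we need only consider a finger move.
The disk after the move is admissible and has a positive double point, so every disk with at most one positive double point is admissible.
By Lemma~\ref{lem:finger} it suffices to show that $\delta_0 = \delta_1$, and we do this by means of an example.

View a small patch of $D_\m$ as the constant movie of an arc.
After an isotopy, the arc acquires a curl by a Reidemeister~I move and later loses it.
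Let $D^*$ be obtained by changing the crossing of the curl and then changing it back.
This is a finger move on $D_\m$.
Between the two crossing changes we may, by another isotopy, remove the curl and create it again.
This exhibits $D^*$ as $D_\m$ with one positive and one negative kink.
Hence $I(D^*) = I(D_\m) = 1$ by Propositions~\ref{prop:cusp} and \ref{prop:values}.
Lemma~\ref{lem:finger}, applied to this finger move, gives $\delta_0 = \delta_1 = 1$.
\end{proof}

\section{Lower bounds on the double point distance}
\label{sec:proofs}

\begin{theorem}
\label{thm:lower}
Let $\m$ and $\m'$ be distinct matchings of $2m$ points, and let $k$ be an integer satisfying \eqref{eq:k}.
Then every generic homotopy from $D_\m$ to $D_{\m'}$ passes through a disk with at least $(pq-k)^2/(4pq)$ positive double points.
The same holds for negative double points.
\end{theorem}

\begin{proof}
Choose an arc of $\m$ whose endpoints are not joined in $\m'$, and use it to define $\Gamma$.
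If all the generically immersed disks in the homotopy were admissible, then Theorem~\ref{thm:invariance} would give $I(D_\m) = I(D_{\m'})$.
This contradicts Proposition~\ref{prop:values}.

Reflecting $B^4$ exchanges the signs of the double points and replaces $T$ by its mirror image in the construction of the disks.
This only exchanges the roles of the odd and the even summands of $K$, so the same proof gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $m=2$, and let $D$ and $D'$ be the disks of the two matchings, which are adjacent.
Assertions (1) and (2) are Propositions~\ref{prop:stabilize} and \ref{prop:upper}.
For (3) take $k = \lfloor pq/2 \rfloor + 1$.
It satisfies \eqref{eq:k}, because $0 < pq-k < k$ and $3(pq-k) < 4pq$.
Since $pq - k \ge (pq-2)/2$, the bound of Theorem~\ref{thm:lower} is at least
\[ \frac{(pq-2)^2}{16pq} > \frac{pq-4}{16}. \qedhere \]
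\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Choose $m \ge 2$ so that there are at least $N$ matchings of $2m$ points.
Take $p = 2$, a large odd $q$, and $k = 2q - \lfloor 2q/(m+1) \rfloor$.
Then $q < k < 2q$ and $(m+1)(2q-k)^2 \le 4q^2/(m+1) \le 8qk$, so \eqref{eq:k} holds.
By Theorem~\ref{thm:lower}, the disks of any two distinct matchings satisfy
\[ \dsing \ge \frac{1}{8q} \Bigl\lfloor \frac{2q}{m+1} \Bigr\rfloor^2, \]
which exceeds $N$ when $q$ is large.
In particular they are not isotopic, and $\dst = 1$ by Proposition~\ref{prop:stabilize}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:values} shows that different representations of the knot group extend over $D$ and over $D'$.
So our disks are not topologically isotopic relative to their boundary.
The argument also depends on the surfaces having a boundary which is kept fixed.
We do not settle either of the following questions.
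\end{remark}

\begin{question}
Are there topologically isotopic slice disks with $\dst = 1$ and arbitrarily large $\dsing$?
\end{question}

\begin{question}
Is $\dsing$ bounded by a function of $\dst$ for $2$--spheres in $S^4$?
\end{question}

\end{document}
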